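\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{subs}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FFF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\{ #1\}}

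\title{Complements on log surfaces via cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of Kudryavtsev's form of the inductive theorem on
complements on surfaces. It rests on one lemma about the Albanese map of a
cyclic cover. The exceptions to the theorem are determined exactly.
\end{abstract}
\maketitle

\section*{\bf Introduction}

Complements were introduced by V.~V.~Shokurov \cite{Sh1}, \cite{Sh2}; see
\cite{PrLect} for an exposition. They are constructed by induction on the
dimension. On a curve one of the \emph{regular} indices $1,2,3,4,6$ suffices. If
a log surface $(S,D)$ is not Kawamata log terminal and $-(K_S+D)$ is nef and big,
then a vanishing theorem extends complements from the reduced part of the
boundary to the surface. If $-(K_S+D)$ is only nef, the vanishing fails, and
Shokurov's inductive theorem \cite[theorem 2.3]{Sh2} needs more indices.
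S.~A.~Kudryavtsev \cite[theorem 2.1]{Kud} showed that the regular indices still
suffice when the coefficients of $D$ are at least $1/2$, with explicit exceptions.

His proof follows Shokurov's. It is divided according to the numerical dimension
of $-(K_S+D)$, and then according to the position of $\down D$ or the numerical
dimension of $\fr D$. Non-rational surfaces, several of the subcases and the
lemmas on fibrations are taken from \cite{Sh2}. We know of no other proof of the
full statement. Among later results, \cite{FFMP} gives regular complements for
Fano type pairs of coregularity at most one with standard coefficients, while
\cite{Zeng} and \cite{CHX} prove boundedness of complements for surfaces with
arbitrary coefficients. Regular complements for standard coefficients are an
input in \cite{Log}, where they are quoted from work of Birkar and Liu that we
have not consulted.

Here the division into cases is replaced by one statement, proved in \S 2:
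\emph{a complement extends from $\down D$ to $S$ unless a
$\PP^1$-fibration of a special kind exists} (theorem \ref{ext}). The
obstruction to extension is a class in $H^1(\OO)$ of a cyclic cover, and the
Albanese map turns this class into the fibration. In \S 3 Kudryavtsev's theorem
follows by counting degrees on a fibre. Rational and non-rational surfaces are
treated together. We use no result of \cite{Sh2} or \cite{Kud}, no abundance
theorem, no global vanishing theorem and no theory of elliptic fibrations. The
minimal model program enters only through the log terminal modification and, in
\S 4, through the contraction of components of fibres. In \S 4 we obtain the list
of exceptions and show that nothing can be removed from it. It is the list of
\cite{Kud}, with one necessary adjustment (remark \ref{compare}).

The tools are classical. The use of the Albanese variety to study $H^1$ goes back
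to Mumford \cite{Mum} and Ramanujam \cite{Ram}. Cyclic covers are used as in
\cite{EV}, and lemma \ref{key} has the shape of Koll\'ar's injectivity theorem
\cite{Ko}. The link between irregular cyclic covers and pencils is familiar from
Zariski's multiple planes, see \cite{ACL}. The divisor whose sections we extend,
the complements on curves, and the idea of pulling a complement back from the
base of a fibration are Shokurov's. Corollary \ref{conn} is a variant of his
theorem \cite[theorem 6.9]{Sh1}. The numbers $3/5$, $2/3$, $5/7$ and the models
in \S 4 are Kudryavtsev's. Our contribution is lemma \ref{key} and the deduction
of the theorem from it.

\section{\bf Preliminary facts}

We work over $\CC$ with the terminology of \cite{KM}, including the abbreviations
lc, klt, plt and dlt. Surfaces are normal and projective, and divisors may have
real coefficients. A \emph{ruling} is a morphism $\pi\colon S\to Z$ onto a smooth
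curve whose general fibre is $\PP^1$. This fibre is always denoted by $F$.

\begin{definition}\label{def}
Let $D$ be a boundary on $S$. A \emph{$\QQ$-complement} of $K_S+D$ is a divisor
$\Theta\ge D$ such that $K_S+\Theta$ is lc and $K_S+\Theta\sim_\QQ0$. An
\emph{$n$-complement} is a divisor $D^+$ such that $K_S+D^+$ is lc,
$n(K_S+D^+)\sim0$ and
\begin{equation}\label{round}
nD^+\ge n\down D+\down{(n+1)\fr D}.
\end{equation}
On a nodal curve an \emph{$n$-semicomplement} is defined in the same way, both
$D$ and $D^+$ being boundaries supported in the smooth part.
\end{definition}

\begin{subs}\label{facts}
We recall the standard facts on log surfaces that will be used; see
\cite[chapters 4, 5]{KM}, \cite[chapters 16, 17]{Koetal},
\cite[chapters 2, 3]{PrLect}.

(a) Every lc log surface has a crepant dlt modification on which all exceptional
curves have coefficient $1$.

(b) Let $(S,C+B)$ be dlt, where $C$ is reduced and $\down B=0$. Then $S$ is klt,
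hence $\QQ$-factorial, and the pair is klt outside $C$. The components of $C$ are
smooth. The singular points of $C$ are nodes, which lie in the smooth part of $S$
and outside $B$. There are infinitely many divisors of discrepancy $-1$ if and
only if $C$ has a node.

(c) Near any other point $P\in C$ the pair $(S,C)$ is analytically
$(\CC^2,\{x=0\})/\ZZ_m$, the action being free outside the origin. We call $m$
the \emph{index} of $P$. Let $\Xi\ge0$ contain no component of $C$, and let
$\beta$ be the local intersection number of its preimage in $\CC^2$ with
$\{x=0\}$. Then the coefficient of $\Diff_C(\Xi)$ at $P$ is
\begin{equation}\label{diff}
1-\frac{1-\beta}m .
\end{equation}
In particular, if the non-zero coefficients of $B$ are at least $1/2$, then so
are those of $\Diff_C(B)$.

(d) (Inversion of adjunction.) Let $E$ be a reduced curve on a klt surface, and
let $\Xi\ge0$ contain no component of $E$. Then $K_S+E+\Xi$ is lc (plt) near $E$
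if and only if the different on the normalization of $E$ has coefficients $\le1$
(respectively $<1$).
\end{subs}

\begin{lemma}[cf. {\cite[example 5.2]{Sh1}, \cite[\S 2]{Kud}}]\label{curve}
Let $C$ be a connected projective nodal curve and let $B$ be a boundary in its
smooth part, with non-zero coefficients at least $1/2$. Suppose that $-(K_C+B)$
is nef. Then either $K_C+B$ has an $n$-semicomplement with $n\in\{2,4,6\}$, or
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
(C,B)=(\PP^1,\ b_1P_1+b_2P_2+b_3P_3),\\
b_1\ge\tfrac35,\quad b_2\ge\tfrac23,\quad b_3\ge\tfrac57,\quad b_1+b_2+b_3\le2 .
\end{gathered}
\end{equation}
In case \eqref{star} all $b_i$ lie in $(1/2,3/4)$ and there is a $3$-complement.
If $C$ is singular or $\down B\ne0$, then there is a $2$-semicomplement.
\end{lemma}

\begin{proof}
If $p_a(C)\ge1$, then $B=0$ and $\omega_C$ has degree $0$ on every component. A
non-zero section of $\omega_C$ then vanishes nowhere, and we take $B^+=0$, $n=2$.
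Otherwise $C$ is a tree of smooth rational curves, and line bundles on it are
determined by their degrees on the components. Counting the nodes as points of
coefficient $1$, we reduce to $C=\PP^1$, $B=\sum b_iP_i$, $\sum b_i\le2$.

Put $c_i=\min\{n,\down{(n+1)b_i}\}$. If $\sum c_i\le2n$, we get an
$n$-complement by adding general points to $\frac1n\sum c_iP_i$. For $n=2$ the
inequality fails only if there are exactly three points, with
$b_1\le b_2\le b_3$ and $b_2\ge2/3$. Then $b_3\le5/6$, and we proceed as follows.
\begin{itemize}
\item If $b_3\ge4/5$, then $b_1\le8/15$ and $b_2\le7/10$. For $n=6$ we get
$(c_i)=(3,4,5)$.
\item If $b_3<4/5$ and $b_1<3/5$, then for $n=4$ we get $(c_i)=(2,3,3)$.
\item If $b_3<5/7$, then for $n=6$ all $c_i\le4$.
\end{itemize}
Only \eqref{star} remains. There $b_3\le11/15$, and for $n=3$ all $c_i=2$.
\end{proof}

The next lemma is the simplest case of the canonical bundle formula.

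\begin{lemma}\label{ruled}
Let $\pi\colon S\to Z$ be a ruling of a klt surface. Let $\Gamma\ge0$ have
reduced horizontal part, and let $K_S+\Gamma\equiv0$ over $Z$. Let $C_1$ be a
smooth horizontal component of $\Gamma$, and let $e\in\{1,2\}$ be the degree of
$\rho=\pi|_{C_1}$. Then there is a divisor $B_Z$ on $Z$ such that
\begin{enumerate}
\item[(i)] $e(K_S+\Gamma)-e\pi^*(K_Z+B_Z)$ is principal;
\item[(ii)] $K_{C_1}+\Diff_{C_1}(\Gamma-C_1)=\rho^*(K_Z+B_Z)$;
\item[(iii)] for any divisor $T$ on $Z$, the divisor $K_S+\Gamma+\pi^*T$ is lc if
and only if the coefficients of $B_Z+T$ are at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the field $\CC(C_1)$ the generic fibre has a coordinate $x$ in which
$\Gamma$ is $\{0,\infty\}$. Write $K_Z=\dv\eta$ for a rational form $\eta$ and
put $\omega=\frac{dx}x\wedge\eta$. If $e=2$, the Galois involution sends $x$ to
$c/x$ with $c\in\CC(C_1)$, and so sends $\omega$ to $-\omega$. Thus
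$\omega^{\otimes e}$ is defined on $S$. The divisor
$\frac1e\dv\omega^{\otimes e}+\Gamma$ is vertical and numerically trivial over
$Z$. Hence it equals $\pi^*(K_Z+B_Z)$ for some $B_Z$, which is (i). The residue
of $\omega$ along $C_1$ is $\pm\rho^*\eta$, which gives (ii).

Write $\rho^*(K_Z+B_Z+T)=K_{C_1}+T_1$. The formula for $\omega$ shows that the
crepant pull-back of $(S,\Gamma+\pi^*T)$ under the generically finite map
$\PP^1\times C_1\dashrightarrow S$ is the normal crossing pair
$$
\big(\PP^1\times C_1,\ \{0,\infty\}\times C_1+\PP^1\times T_1\big).
$$
Log canonicity is preserved in both directions by such pull-backs
\cite[proposition 5.20]{KM}. Applying this to the above map and to $\rho$, we get
(iii).
\end{proof}

\section{\bf Extension of complements}

In this section there is no lower bound on the coefficients.

\begin{lemma}\label{key}
Let $S$ be a klt surface and let $C$ be a reduced curve such that $-(K_S+C)$ is
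pseudo-effective. Let $A$ be an integral Weil divisor with $A\sim_\RR\Delta+G$,
where $\Delta$ and $G$ are effective and contain no component of $C$,
$\down\Delta=0$ and $G$ is nef. Suppose that the map
$$
H^1(S,\OO_S(K_S+A))\longrightarrow H^1(S,\OO_S(K_S+A+C))
$$
is not injective. Then $S$ has a ruling with $A\cdot F=0$ and $C\cdot F>0$.
\end{lemma}

\begin{proof}
A). \emph{We may assume that $T=\Delta+G$ is rational, $T\sim_\QQ A$, and
$\down T$ is disjoint from $C$.}

Write $A=\Delta+G+\sum r_j\dv\varphi_j$. Nefness of $G$ is tested on its own
components. So the conditions on the $r_j$ and on the coefficients of $\Delta$
and $G$ form a finite system of rational linear equations and inequalities, and
we can take a rational solution. If $G\cdot C=0$, then $G$ is disjoint from $C$,
and hence so is $\down T$.

Let $G\cdot C>0$. Then $K_S\cdot G<0$, and by the Riemann--Roch theorem
$h^0(lG)\to\infty$ for divisible $l$. If $G^2=0$, the moving part $V$ of $|lG|$
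satisfies $V^2=V\cdot G=0$. It defines a fibration for which $G$ is vertical and
nef, so $G$ is a combination of whole fibres and is semi-ample. If $G^2>0$, then
by Kodaira's lemma $G-\varepsilon E$ is ample for a fixed $E\ge0$ and all small
$\varepsilon>0$. In both cases, by Bertini's theorem, a general member of $|lG|$
divided by $l$ has arbitrarily small coefficients for suitable $l$. Like $G$, it
contains no component of $C$. Replacing $G$ by it, we get $\down T=0$.

B). \emph{The cyclic cover.} Let $N$ be the least positive integer such that
$N(T-A)$ is principal, say equal to $\dv\varphi$. Let $p\colon X\to S$ be the
normalization of $S$ in the field $\CC(S)(t)$, where $t^N=\varphi$. It is a
$\ZZ_N$-cover whose branch curves lie in $\Supp T$. So $\widetilde C=p^*C$ is
reduced.

For $g\in\CC(S)$ we have $\dv(gt)=p^*(\dv g+T-A)$. Thus $gt$ is regular exactly
where $\dv g\ge A-\down T$, and it lies in the ideal of $\widetilde C$ exactly
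where $\dv g\ge A-\down T+C$. Since $\down T=0$ near $C$, multiplication by $t$
gives a map $\OO_S(-A)\to p_*\OO_X$ with two properties:
\begin{itemize}
\item its image consists of functions vanishing on $p^{-1}(\Supp T)$;
\item it identifies $\mathcal R=\OO_S(-A)/\OO_S(-A-C)$ with an eigensheaf, hence
a direct summand, of $p_*\OO_{\widetilde C}$.
\end{itemize}
By Serre duality \cite[theorem 5.71]{KM} the map
$H^1(\OO_S(-A-C))\to H^1(\OO_S(-A))$ is not surjective. So some class in
$H^1(\OO_S(-A))$ has non-zero image in $H^1(\mathcal R)$. Multiplying it by $t$,
we obtain a class $\xi\in H^1(X,\OO_X)$ which is non-zero on $\widetilde C$ and
zero on every curve over $\Supp T$.

C). \emph{The Albanese map.} Let $Y\to X$ be the minimal resolution and let
$q\colon Y\to S$ be the induced map. Let $W_i$ be the normalizations of the
curves on $Y$ which are exceptional over $X$ or lie over $\Supp T$. Let
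$\mathcal A$ be the quotient of $\Alb(Y)$ by the sum of the images of the
Jacobians of the $W_i$. The natural map $\alpha\colon Y\to\mathcal A$ contracts
every $W_i$, so it factors through $X$. By construction
$$
\alpha^*H^1(\mathcal A,\OO_{\mathcal A})=
\ker\Big(H^1(Y,\OO_Y)\to\bigoplus H^1(W_i,\OO_{W_i})\Big).
$$
The group $H^1(X,\OO_X)$ injects into $H^1(Y,\OO_Y)$, and $\xi$ lands in this
kernel. So $\xi$ is pulled back from $\mathcal A$. As $\xi$ is non-zero on the
reduced curve $\widetilde C$, the image of $\widetilde C$ in $\mathcal A$ is not
finite.

Let $L$ be the pull-back to $Y$ of an ample divisor on $\mathcal A$. The divisor
$K_Y-q^*K_S$ is supported on curves contracted by $\alpha$, and $L$ is nef. Hence
$$
K_Y\cdot L=q^*K_S\cdot L\le-q^*C\cdot L<0 .
$$
So $Y$ has no non-zero holomorphic $2$-forms, and therefore $\alpha(Y)$ is a
curve. The group $\ZZ_N$ acts on $Y$ and permutes the $W_i$, so it acts
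compatibly on $\alpha(Y)$. We obtain a morphism
$S=X/\ZZ_N\to\alpha(Y)/\ZZ_N$ which contracts $T$ but not the whole of $C$. A
general fibre $F$ of its Stein factorization satisfies $A\cdot F=T\cdot F=0$ and
$K_S\cdot F\le-C\cdot F<0$. In particular $F\cong\PP^1$.
\end{proof}

\begin{corollary}\label{conn}
Let $S$ be a klt surface, $\Gamma\ge0$ and $-(K_S+\Gamma)\sim_\RR G$, where $G$
is nef and effective. Suppose that $\down\Gamma=C+W$, where $C$ and $W$ are
non-zero and disjoint, $C$ is reduced, and $G$ contains no component of $C$. Then
$S$ has a ruling for which $\fr\Gamma$ is vertical and $(C+W)\cdot F=2$.
\end{corollary}

\begin{proof}
Put $A=-K_S-C-W\sim_\RR\fr\Gamma+G$. In the exact sequence
$$
0\to\OO_S(K_S+A)\to\OO_S(-W)\to\OO_C\to0
$$
the section $1$ of $\OO_C$ does not lift. So lemma \ref{key} gives a ruling with
$A\cdot F=0$.
\end{proof}

\begin{theorem}\label{ext}
Let $(S,D)$ be a dlt log surface, $C=\down D\ne0$ and $B=\fr D$. Suppose that
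$-(K_S+D)$ is nef, that $K_S+D$ has a $\QQ$-complement $\Theta$, and that
$K_C+\Diff_C(B)$ has an $n$-semicomplement $B_C^+$. Then at least one of the
following holds:
\begin{enumerate}
\item[(i)] $K_S+D$ has an $n$-complement $C+B^+$ with $\Diff_C(B^+)=B_C^+$;
\item[(ii)] $S$ has a ruling for which $C\cdot F>0$, $(K_S+D)\cdot F=0$ and
$\fr{(n+1)B}$ is vertical.
\end{enumerate}
\end{theorem}

\begin{proof}
The divisor $G=\Theta-D\sim_\RR-(K_S+D)$ is nef and effective, and contains no
component of $C$. Put
\begin{gather*}
R=\down{(n+1)B},\qquad L=-n(K_S+C)-R,\\
A=L-K_S-C\sim_\RR\fr{(n+1)B}+(n+1)G .
\end{gather*}
Suppose that (ii) fails. By lemma \ref{key} every section of
$\mathcal Q=\OO_S(L)/\OO_S(L-C)$ lifts to a section of $\OO_S(L)$.

A). \emph{Construction of $B^+$.} Let $s$ be a section of $\omega_C^{-n}$ with
divisor $nB_C^+$. We claim that under the residue map $s$ is a section of
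$\mathcal Q$. At the nodes $\mathcal Q=\omega_C^{-n}$. At any other point
$P\in C$ use the notation of \ref{facts}(c) with $\Xi=B$. Let $k$ be the
intersection number of the preimage of $R$ with the line $\{x=0\}$. It is an
integer, and $k\le(n+1)\beta$. Taking $\ZZ_m$-invariants is exact, so the local
sections of $\mathcal Q$ are the invariant sections of $\omega^{-n}$ on this line
which vanish to order at least $k$. If $s$ has order $v$ at $P$, its pull-back
has order $mv-n(m-1)$. By \eqref{round} and \eqref{diff}
$$
v+1>(n+1)\Big(1-\frac{1-\beta}m\Big),\qquad\text{whence}\qquad mv-n(m-1)>k-1 .
$$
This proves the claim.

Lift $s$ to a section of $\OO_S(L)\subset\OO_S(-n(K_S+C))$, and let $nB^+$ be its
divisor as a section of the larger sheaf. Put $D^+=C+B^+$. Then $nB^+\ge R$,
$n(K_S+D^+)\sim0$, the divisor $B^+$ avoids the nodes, and $\Diff_C(B^+)=B_C^+$.
By \ref{facts}(d) the divisor $K_S+D^+$ is lc near $C$.

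B). \emph{The divisor $K_S+D^+$ is lc everywhere.} Otherwise there is a divisor
$E$ with $a(E,D^+)<-1$, and its centre is disjoint from $C$. Take the minimal
resolution of the singular points outside $C$, and then blow up the centre of $E$
until it becomes a curve. Let $D_1$ and $D_1^+$ be the crepant pull-backs of $D$
and $D^+$ to the resulting surface $S_1$. On the minimal resolution both
pull-backs are effective. Each point blown up afterwards is not lc for the
pull-back of $D^+$, which therefore has multiplicity $>1$ there. So the new
curves have positive coefficients in $D_1^+$. It follows that
$$
\Gamma=(1-\varepsilon)D_1^++\varepsilon D_1\ge0\qquad\text{for }
0<\varepsilon\ll1 .
$$
Outside $C$ the coefficients of $D_1$ are less than $1$. Hence
$\down\Gamma=C+W$, where the components of $W$ are the curves of coefficient $>1$
in $D_1^+$. They include $E$, are disjoint from $C$, and occur in $\fr\Gamma$.

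The divisor $-(K_{S_1}+\Gamma)$ is $\RR$-linearly equivalent to the pull-back of
$\varepsilon G$. So corollary \ref{conn} gives a ruling of $S_1$ with $W$
vertical and $C\cdot F=2$. Since also $D_1^+\cdot F=2$, the horizontal part of
$D_1^+$ is that of $C$. Apply lemma \ref{ruled} to $D_1^+$. The pair is lc near
$C$, so by part (ii) of the lemma the coefficients of $B_Z$ are at most $1$. By
part (iii) the pair is lc, a contradiction.
\end{proof}

\section{\bf Inductive theorem on surfaces}

\begin{theorem}[{\cite[theorem 2.1]{Kud}}]\label{main}
Let $D=\sum d_iD_i$ be a boundary on a projective surface $S$. Suppose that
\begin{enumerate}
\item $(S,D)$ is lc and is not klt;
\item $-(K_S+D)$ is nef;
\item $K_S+D$ has a $\QQ$-complement;
\item every $d_i$ is at least $1/2$.
\end{enumerate}
If $(S,D)$ is not a pair of example $\ref{exc}$, then $K_S+D$ has a non-klt
$n$-complement with $n\in\{2,3,4,6\}$. If infinitely many divisors $E$ have
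$a(E,D)=-1$, then $K_S+D$ has a non-klt $2$-complement.
\end{theorem}

The index $1$, which is allowed in \cite{Kud}, is thus never needed.

\begin{proof}
The hypotheses pass to the modification \ref{facts}(a), and a non-klt
$n$-complement on it pushes down to a non-klt $n$-complement. So let $(S,D)$ be
dlt, $C=\down D\ne0$ and $B=\fr D$. Every complement contains $C$, so it is not
klt. By \ref{facts}(b), for the last assertion we must obtain $n=2$ when $C$ has
a node.

{\bf Case I.} \emph{There is a ruling $\pi\colon S\to Z$ with $C\cdot F=2$.}
Since $-(K_S+D)$ is nef, $B$ is vertical and $K_S+D\equiv0$ over $Z$. Apply lemma
\ref{ruled} to $\Gamma=D$. By part (ii) a coefficient of $B_Z$ equals $\delta$
outside the branch points of $\rho$ and $(1+\delta)/2$ at a branch point, where
$\delta\in\{0\}\cup[1/2,1]$ is a coefficient of the different. Also
$\deg(K_Z+B_Z)\le0$. Let $B_Z^+$ be the $n$-complement of $K_Z+B_Z$ given by
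lemma \ref{curve}. If $C$ has a node, then by part (iii) the coefficient of $B_Z$
at its image is $1$, and we take $n=2$.

The index $n$ is odd only in case \eqref{star}. Then $Z=\PP^1$ and no coefficient
of $B_Z$ lies in $\{1/2\}\cup[3/4,1]$, so $\rho$ is unramified and $e=1$. Thus
$e$ always divides $n$. Put
$$
D^+=D+\pi^*(B_Z^+-B_Z).
$$
By parts (i) and (iii), $n(K_S+D^+)\sim0$ and $K_S+D^+$ is lc.

It remains to check \eqref{round}. As $nD^+$ is integral, it holds along every
curve whose coefficient is unchanged. Any other curve lies, with some
multiplicity $\mu$, in a fibre over a point where $B_Z$ and $B_Z^+$ have
coefficients $b<1$ and $b^+$. Let $d$ and $d^+$ be its coefficients in $D$ and
$D^+$. Part (iii) gives $d+\mu(1-b)\le1$, and \eqref{round} on $Z$ gives
$n(b^+-b)>b-1$. Therefore $d<1$ and
$$
nd^+=nd+\mu n(b^+-b)>nd-\mu(1-b)\ge(n+1)d-1 .
$$
So $nd^+\ge\down{(n+1)d}$, as required.

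{\bf Case II.} \emph{There is no such ruling.} Then $C$ is connected, by
corollary \ref{conn} with $\Gamma=D$ and $G=\Theta-D$ for a $\QQ$-complement
$\Theta$. Take the $n$-semicomplement of $K_C+\Diff_C(B)$ given by lemma
\ref{curve}, with $n=2$ if $C$ has a node. If it extends to an $n$-complement, we
are done. Otherwise there is a ruling as in theorem \ref{ext}(ii). It has
$C\cdot F=1$, so $B\cdot F=1$. The coefficients of $B$ lie in $[1/2,1)$, so the
horizontal ones are equal to $1/2$. Since $\fr{(n+1)B}$ is vertical, $n$ is odd.
Hence $(C,\Diff_C(B))$ is of type \eqref{star}.

By proposition \ref{models} below, $(S,D)$ is then a pair of example \ref{exc}.
The curve $C$ is irreducible, so the modification made at the start extracted at
most $C$. Hence the original pair belongs to example \ref{exc} as well.
\end{proof}

\section{\bf Log surfaces without regular complements}

\begin{example}[cf. {\cite[example 2.3]{Kud}}]\label{exc}
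Let $b_1,b_2,b_3$ be as in \eqref{star}. Let $\overline S\to\PP^1$ be a ruling
with irreducible fibres, $E_\infty$ a section, and $f_1,f_2,f_3$ the supports of
three distinct fibres. Let $H$ be a reduced curve disjoint from $E_\infty$ with
$H\cdot F=2$. Consider the plt pairs $(\overline S,\overline D)$ of two kinds.

1). $\overline S=\FFF_k$, the section $E_\infty$ is minimal, and
$$\overline D=E_\infty+\tfrac12H+b_1f_1+b_2f_2+b_3f_3 .$$

2). $b_2=2/3$, and $\overline S$ is a $\PP^1$-bundle outside $f_2$. On the
minimal resolution this fibre is a chain with self-intersections $-3,-1,-2,-2$,
the $(-1)$-curve being $f_2$. The boundary is
$$\overline D=E_\infty+\tfrac12H+b_1f_1+b_3f_3 .$$

Let $h\colon S\to\overline S$ be a birational morphism which is an isomorphism
near $E_\infty$, and put $K_S+D=h^*(K_{\overline S}+\overline D)$. The example
consists of those $(S,D)$ whose coefficients lie in $\{0\}\cup[1/2,1]$, and of
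the pairs obtained from them by a crepant contraction of $E_\infty$.
\end{example}

\begin{proposition}\label{models}
Let $(S,D=C+B)$ be dlt, where $C=\down D$, the coefficients of $D$ are at least
$1/2$, $-(K_S+D)$ is nef and $(C,\Diff_C(B))$ is of type \eqref{star}. Suppose
that $C$ is a section of a ruling with $(K_S+D)\cdot F=0$. Then there is a
morphism $h\colon S\to\overline S$ as in example $\ref{exc}$, with
$h(C)=E_\infty$.
\end{proposition}

\begin{proof}
The pair is plt, the horizontal coefficients of $B$ are $1/2$, and
$K_S+D\equiv0$ over the base. In every fibre choose a component meeting $C$.
Contract the other components one by one. This is possible by the contraction
theorem, since such a curve $E$ has $(K_S+D+\varepsilon E)\cdot E<0$. We get a
crepant morphism $h$ to a plt pair $(\overline S,\overline D)$ with the same
different on $E_\infty=h(C)$. Let $\frac12H$ be the horizontal part of
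$\fr{\overline D}$.

All $b_i$ lie in $(1/2,3/4)$, and $b_1<2/3<b_3$. So \eqref{diff} leaves three
possibilities for a point $P$ of the section, on $S$ as well as on $\overline S$:
\begin{itemize}
\item $m=1$ and no other component of the boundary contains $P$;
\item $m=1$, $P=P_i$, and exactly one other component contains $P$; it has
coefficient $b_i$, so it is vertical;
\item $m=3$, $P=P_2$, $b_2=2/3$, and no other component contains $P$.
\end{itemize}
In particular $H\cap E_\infty=\emptyset$. Let $\mu f$ be the fibre of
$\overline S$ through $P$. From $\mu f\cdot E_\infty=1$ we get $\mu\mid m$. If
$\mu=1$, then $f$ is a Cartier divisor which is an integral curve of arithmetic
genus $0$, so $f$ is smooth and $\overline S$ is smooth along it. Thus $\mu=m$.

Let all $m$ on $\overline S$ be $1$. Then $\overline S=\FFF_k$. If
$E_\infty^2>0$, then by the Hodge index theorem $H$ is the negative section,
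contrary to $H\cdot F=2$. So $E_\infty$ is minimal, and we have kind 1).

Let $m=3$ at $P_2$. As $f_2\cdot E_\infty=1/3$, the preimage of $f_2$ in $\CC^2$
is smooth, and $\Diff_{f_2}(0)$ has coefficient $2/3$ at $P_2$. Its degree is
$2+(K_{\overline S}+f_2)\cdot f_2=4/3$. By \ref{facts}(d) and \eqref{diff}, the
pair $(\overline S,f_2)$ is plt and $f_2$ contains exactly one more singular
point, also of index $3$. Each of the two points is resolved by a $(-3)$-curve or
by two $(-2)$-curves, which lowers $f_2^2=0$ by $1/3$ or $2/3$ respectively. The
result is an integer, so both types occur, and we have kind 2).

Finally, no contracted curve meets $C$. At a smooth point of $S$ this follows
from $C\cdot F=1$. At a point of index $3$ on $S$ the chosen component is not in
$B$, so the index on $\overline S$ is also $3$. This component then has
multiplicity $3$, and it alone accounts for $C\cdot F=1$.
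\end{proof}

This completes the proof of theorem \ref{main}. The list of exceptions is exact.

\begin{proposition}\label{sharp}
No pair of example $\ref{exc}$ has an $n$-complement with $n\in\{1,2,3,4,6\}$.
\end{proposition}

\begin{proof}
Let $cE_\infty+B^+$ be such a complement, pulled back to $S$ if $E_\infty$ was
contracted. Either $c=1$, or $c<1$ and $E_\infty^2<0$. Hence
$$\deg\Diff_{E_\infty}(B^+)=2+(1-c)E_\infty^2\le2,$$
with equality only if $c=1$. By \eqref{round} and \eqref{diff} this different has
coefficient at least $2/3$ at $P_2$. For $n=1,2,3,4,6$ the sum of its
coefficients at $P_1$ and $P_3$ is at least $2$, $3/2$, $4/3$, $3/2$, $3/2$
respectively. So $n=3$ and $c=1$. But then $B^+\ge\frac23H$, and
$(E_\infty+B^+)\cdot F\ge7/3>2$, which is impossible.
\end{proof}

\begin{remark}\label{compare}
Kinds 1) and 2) are the two parts of \cite[example 2.3]{Kud}. In kind 2) the
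chain has multiplicities $1,3,2,1$. The section meets one end, and $H$ meets
either the other end or the curve of multiplicity $2$. This gives the three
figures of \cite{Kud}. There the coefficients of the $h$-exceptional curves are
given up to an unspecified change; here they are fixed by crepancy.

Except in the third figure, the example in \cite{Kud} displays $H$ as a sum of
two sections, although the proof there allows an irreducible $H$. Irreducible
curves have to be included. For instance, on $\FFF_1$ let $H$ be the preimage of
a general conic, let the $f_i$ be general, and let $(b_i)=(3/5,2/3,5/7)$. This
pair satisfies conditions (1)--(4) of theorem \ref{main}, and by proposition
\ref{sharp} it has no regular complement.
\end{remark}

\begin{remark}
As stated in \cite{Kud}, the exceptions to theorem \ref{main} have a $10$- or a
$12$-complement. Indeed, they fall under case II, where the argument extends
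every semicomplement of even index. In the notation of lemma \ref{curve} take
$n=10$, $(c_i)=(6,7,7)$ if $b_3<8/11$, and $n=12$, $(c_i)=(7,8,9)$ otherwise.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACL}
\emph{Artal Bartolo E., Cogolludo-Agust\'{\i}n J.~I., Libgober A.} Albanese
varieties of cyclic covers of the projective plane and orbifold pencils //
e-print arXiv:1702.07328.

\bibitem{CHX}
\emph{Chen G., Han J., Xue Q.} Boundedness of complements for log Calabi--Yau
threefolds // e-print arXiv:2409.01310.

\bibitem{EV}
\emph{Esnault H., Viehweg E.} Lectures on vanishing theorems // DMV Seminar.
V. 20. Birkh\"auser 1992.

\bibitem{FFMP}
\emph{Figueroa F., Filipazzi S., Moraga J., Peng J.} Complements and coregularity
of Fano varieties // e-print arXiv:2211.09187.

\bibitem{Ko}
\emph{Koll\'ar J.} Higher direct images of dualizing sheaves I // Ann. of Math.
1986. V. 123. P. 11--42.

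\bibitem{Koetal}
\emph{Koll\'ar J. et al.} Flips and abundance for algebraic threefolds //
Ast\'erisque 1992. V. 211.

\bibitem{KM}
\emph{Koll\'ar J., Mori S.} Birational geometry of algebraic varieties //
Cambridge Univ. Press 1998.

\bibitem{Kud}
\emph{Kudryavtsev S.~A.} Complements on log surfaces // Sb. Math. 2004. V. 195.
No. 6. P. 859--878; e-print math.AG/0304437 (the numbering of the e-print is
used).

\bibitem{Log}
\emph{Loginov K.} Complements on log surfaces and threefolds // e-print
arXiv:2612.26941.

\bibitem{Mum}
\emph{Mumford D.} Pathologies III // Amer. J. Math. 1967. V. 89. P. 94--104.

\bibitem{PrLect}
\emph{Prokhorov Yu.~G.} Lectures on complements on log surfaces // MSJ Memoirs
2001. V. 10.

\bibitem{Ram}
\emph{Ramanujam C.~P.} Remarks on the Kodaira vanishing theorem // J. Indian
Math. Soc. 1972. V. 36. P. 41--51.

\bibitem{Sh1}
\emph{Shokurov V.~V.} $3$-fold log flips // Russian Acad. Sci. Izv. Math. 1993.
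V. 40.

\bibitem{Sh2}
\emph{Shokurov V.~V.} Complements on surfaces // J. Math. Sci. 2000. V. 102.
No. 2. P. 3876--3932.

\bibitem{Zeng}
\emph{Zeng X.} Boundedness of $n$-complements on surfaces // e-print
arXiv:2305.19252.

\end{thebibliography}
\end{document}
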